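\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Mean}{\mathrm{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Remark}
\numberwithin{equation}{section}
\title[Values of integral curves and the box principle]{Algebraic independence for values of integral curves by the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fonseca's theorem on the transcendence degree of the values of an integral curve of an algebraic vector field, which generalizes Nesterenko's theorem on $E_2,E_4,E_6$.

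The auxiliary function is made to vanish at the point whose transcendence degree is in question, instead of at the origin. Jensen's formula then gives a contradiction at once. The proof uses no criterion for algebraic independence, no elimination theory and no Arakelov geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The method of Nesterenko}

The model for the theorem proved here concerns the Eisenstein series $E_2,E_4,E_6\in\ZZ[\![q]\!]$, which converge for $|q|<1$.

\begin{theorem}[Nesterenko \cite{nesterenko96}]\label{thmnes}
If $0<|z|<1$, then at least three of the numbers $z$, $E_2(z)$, $E_4(z)$, $E_6(z)$ are algebraically independent over $\QQ$.
\end{theorem}

Four properties of the curve $\varphi=(q,E_2,E_4,E_6)$ enter Nesterenko's proof. Its Taylor coefficients are integers, and they grow polynomially. It satisfies Ramanujan's differential equations. Finally, it obeys a Zero Lemma: $\ord_0P(\varphi)=O(d^4)$ for non-zero polynomials $P$ of degree at most $d$. The proof has three steps.
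\begin{enumerate}
\item Siegel's Lemma provides an integer polynomial $P$ of degree at most $d$ such that $P(\varphi)$ vanishes to order $\gg d^4$ at the origin.
\item Some derivative of $P(\varphi)$ at $z$, of order $O(d\log d)$, is shown to have absolute value between $e^{-ad^4}$ and $e^{-bd^4}$, with constants $a>b>0$.
\item The differential equations turn this derivative into the value of an integer polynomial at $\varphi(z)$. Philippon's criterion \cite{philippon86}, a deep result of elimination theory, is applied to the resulting sequence of polynomials.
\end{enumerate}

Fonseca \cite{fonseca} carried out these steps for curves in quasi-projective schemes over rings of algebraic integers, and so obtained Theorem \ref{main} below. In that setting, step (1) uses Bost's method of slopes, and step (2) a comparison of jets at two points of a disk. Step (3) needs norm estimates for derivatives of sections of line bundles, and an extension of Philippon's criterion to arithmetic schemes.

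\subsection{Exchanging the two points}

Suppose that the coordinates of $\varphi(z)$ generate a field of transcendence degree at most $2$. For $J\ge d$, the vanishing of $P(\varphi)$ to order $J$ \emph{at $z$} then amounts to only $O(J^3)$ linear equations over $\ZZ$ in the $\asymp d^4$ coefficients of $P$. We can therefore solve them with $J=d^{9/8}$ and with coefficients of size $e^{O(d)}$.

On the other hand, the first non-zero Taylor coefficient of $P(\varphi)$ at the origin is an integer, and its index is $O(d^4)$. Jensen's formula on the circle $|q|=1-d^{-4}$ then shows that $\ord_zP(\varphi)=O(d\log d)$. This is a contradiction.

We show that this outline proves Fonseca's theorem in full.

\subsection{The main theorem}

We first recall from \cite{fonseca} the two notions that replace polynomial growth and the Zero Lemma.

\subsubsection{Moderate growth}

Let $Z$ be a smooth complex projective variety, and let $\omega$ be the $(1,1)$-form of a Hermitian metric on $Z(\CC)$. A holomorphic map $\varphi$ from $D_R=\{q\in\CC:|q|<R\}$ to $Z(\CC)$ has \emph{moderate growth} if there are constants $a,b>0$ with
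\[
T_\varphi(r):=\int_0^r\left(\int_{D_\rho}\varphi^*\omega\right)\frac{d\rho}{\rho}\ \le\ a+b\log\frac{1}{1-r/R}\qquad(0<r<R).
\]
Any two metrics on $Z(\CC)$ are comparable, so the choice of $\omega$ is immaterial. A map to a smooth quasi-projective variety has moderate growth if its image is Zariski-dense and it has moderate growth in some smooth projective compactification.

\subsubsection{ZL-density}

Let $X$ be a smooth quasi-projective variety of dimension $n$ over a field $K$. A formal curve $\psi:\Spf K[\![q]\!]\to X$ is \emph{ZL-dense} if there are a projective compactification $\overline X$ of $X$, an ample line bundle $L$ on $\overline X$, and a constant $C>0$ such that
\begin{equation}\label{zl}
\ord_0\psi^*s\le Cd^n\qquad\text{for all }d\ge1\text{ and }s\in\Gamma(\overline X,L^{\otimes d})\setminus\{0\}.
\end{equation}
In \cite[Section 2]{fonseca} the condition is phrased in terms of all effective Cartier divisors. Applying it to the divisor of $s$ gives \eqref{zl}.

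Neither notion depends on the compactification, but we shall not use this.

\subsubsection{Statement and proof method}

Let $K$ be a number field with ring of integers $\OK$. A subscript $K$, or an embedding $\sigma:K\hookrightarrow\CC$ used as a subscript, denotes base change.

\begin{theorem}[{Fonseca \cite[Theorem 1.2]{fonseca}}]\label{main}
Let $\mathcal X$ be an integral scheme, flat and quasi-projective over $\OK$, whose generic fiber $X$ is smooth of dimension $n\ge2$. Let $\hat\varphi:\Spf\OK[\![q]\!]\to\mathcal X$ be a morphism over $\OK$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item For each $\sigma:K\hookrightarrow\CC$, the formal curve $\hat\varphi_\sigma$ is the Taylor expansion of a holomorphic map $\varphi_\sigma:D_{R_\sigma}\to X_\sigma(\CC)$ of moderate growth, and $\prod_\sigma R_\sigma=1$.
\item The formal curve $\hat\varphi_K$ is ZL-dense in $X$.
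\item There is a non-zero vector field $v\in\Gamma(X,T_{X/K})$ with $q\,d\hat\varphi_K/dq=v\circ\hat\varphi_K$.
\end{enumerate}
Then, for every $\sigma$ and every $z\in D_{R_\sigma}\setminus\{0\}$, the field of definition of the point $\varphi_\sigma(z)$ satisfies
\[
\trdeg_\QQ K(\varphi_\sigma(z))\ge n-1.
\]
\end{theorem}

Theorem \ref{thmnes} is the case where $\mathcal X=\mathbf A^4_\ZZ$ and $\hat\varphi=(q,E_2,E_4,E_6)$. Hypothesis (ii) is then Nesterenko's Zero Lemma, which we do not reprove.

We consider integer polynomials of degree at most $d$, with coefficients of size $e^{O(d)}$, in $n$ algebraically independent functions on $X$, and we restrict them to the curve. If the conclusion fails, then (iii) and the box principle give a non-zero one that vanishes to order at least $d^{1+1/(2n)}$ at $z$ (Proposition \ref{many}). By (i), (ii) and Jensen's formula, each non-zero one vanishes to order $O(d\log d)$ at $z$ (Proposition \ref{few}).

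\subsection{Earlier work}

Both ingredients have precedents. Solving linear equations over a finitely generated field by the box principle goes back to Gel'fond, and Lemma \ref{count} is a form of the size estimates of Lang \cite[Chapter V]{lang66}. Recently, Binyamini, Hirata-Kohno, Kawashima and Salant \cite{BHKS} used the box principle to make polynomials vanish at points of a trajectory that lie on varieties of small dimension. They then conclude with Philippon's criterion.

The idea behind Proposition \ref{few} is to play the integrality of the leading coefficient at the origin against the zeros elsewhere in the disk. It comes from the proof of the Mahler--Manin conjecture \cite{BDGP} and from step (2) of Nesterenko's method. Its counterpart under moderate growth is in \cite[Sections 3 and 7]{fonseca}, where the use of this growth condition is credited to Bost and Randriambololona. Lemma \ref{denominators}(c) is standard Nevanlinna theory; see \cite[Chapter 2]{NW}.

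What appears to be new is that these two ingredients suffice once the auxiliary function is built at $z$. The variants of Nesterenko's method known to us build it at the origin, and draw their conclusion from the small values that it takes; see \cite{philippon98} and the surveys \cite{waldschmidt97,bosser}. No result from any of these works is used in our proof.

\subsection{Organization of this article}

Section \ref{secmany} constructs the auxiliary polynomials, and Section \ref{secfew} bounds their order of vanishing. These two sections are independent of each other. Section \ref{secproof} combines them.

\subsection{Terminology and notation}

\subsubsection{}
For a polynomial $P$ with integer coefficients, $\|P\|$ is the sum of the absolute values of its coefficients. Thus $\|PQ\|\le\|P\|\,\|Q\|$. Constants, including those implied by $O(\cdot)$, never depend on the polynomials $P,Q$ or on the bounds $d,N$ for their degrees.

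\subsubsection{}
The first non-zero coefficient of a Laurent series $F\ne0$ in $q$ is written $\ell(F)$. The mean of a function $h$ over the circle $|q|=r$ is written $\Mean_r(h)$.

\subsubsection{}
We use Jensen's formula in its two usual forms. Let $0<r<R$. If $G\ne0$ is holomorphic on $D_R$, then
\begin{equation}\label{jensen}
\log|\ell(G)|+(\ord_0G)\log r+\sum_{0<|w|<r}(\ord_wG)\log\frac r{|w|}=\Mean_r(\log|G|).
\end{equation}
If $h$ is a smooth real function on $D_R$, then
\begin{equation}\label{green}
\int_0^r\left(\int_{D_\rho}\frac i\pi\,\partial\overline\partial h\right)\frac{d\rho}\rho=\Mean_r(h)-h(0).
\end{equation}

\section{Construction of auxiliary polynomials}\label{secmany}

This section is local at the point $z$, and it uses only the differential equation. We first count the values that integer polynomials take at a point of given transcendence degree.

\begin{lemma}\label{count}
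Let $\xi=(\xi_1,\dots,\xi_k)\in\CC^k$ and $t=\trdeg_\QQ\QQ(\xi)$. For integers $N\ge2$, the sets
\[
S_N=\{Q(\xi)\ :\ Q\in\ZZ[Y_1,\dots,Y_k],\ \deg Q\le N,\ \|Q\|\le N^N\}
\]
satisfy $\log\#S_N=O(N^{t+1}\log N)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a transcendence basis of $\QQ(\xi)$, so that $\ZZ[\eta]$ is a polynomial ring in $t$ variables. The field $\QQ(\xi)$ is finite over $\QQ(\eta)$. By letting it act on itself by multiplication, we embed it in a ring of square matrices over $\QQ(\eta)$. Write the matrix of $\xi_i$ as $B_i/B_0$, where $B_0\in\ZZ[\eta]\setminus\{0\}$ and $B_1,\dots,B_k$ have entries in $\ZZ[\eta]$.

For $Q$ as in the statement, the number $Q(\xi)$ is determined by the matrix
\[
B_0^N\,Q(B_1/B_0,\dots,B_k/B_0).
\]
This matrix is a linear combination, with the coefficients of $Q$, of products of $N$ factors taken from $B_0,\dots,B_k$. Each entry of such a product is a polynomial in $\eta$ of degree $O(N)$ and norm $e^{O(N)}$. The matrix is therefore described by $O(N^t)$ integers, each of absolute value at most $N^Ne^{O(N)}$.
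\end{proof}

\begin{prop}\label{many}
Let $2\le n\le k$, and let $y=(y_1,\dots,y_k)$ be functions holomorphic near a point $z\in\CC\setminus\{0\}$. Assume that $\trdeg_\QQ\QQ(y(z))\le n-2$, and that
\begin{equation}\label{ode}
c\,q\frac{dy_i}{dq}=V_i(y)\qquad(1\le i\le k)
\end{equation}
for some integer $c\ge1$ and some $V_i\in\ZZ[Y_1,\dots,Y_k]$. Then, for every large integer $d$, there is a non-zero $P\in\ZZ[Y_1,\dots,Y_n]$ such that
\[
\deg P\le d,\qquad\|P\|\le4^d,\qquad\ord_zP(y_1,\dots,y_n)\ge d^{1+1/(2n)}.
\]
\end{prop}

\begin{proof}
Let $\delta=\sum_iV_i\,\partial/\partial Y_i$, and let $\beta\ge2$ be an integer that bounds all the $\deg V_i$ and $\|V_i\|$. For every $Q\in\ZZ[Y_1,\dots,Y_k]$ we have
\begin{equation}\label{delta}
c\,q\frac{d}{dq}Q(y)=(\delta Q)(y),\qquad\deg\delta Q\le\deg Q+\beta,\qquad\|\delta Q\|\le\beta(\deg Q)\|Q\|.
\end{equation}

Let $\mathcal P$ be the set of polynomials in $Y_1,\dots,Y_n$ of degree at most $d$ with coefficients in $\{0,1,\dots,2^d-1\}$. Then
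\[
\log\#\mathcal P=\binom{d+n}{n}d\log2\ \ge\ \frac{\log2}{n!}\,d^{n+1}.
\]
For large $d$ we have $\binom{d+n}n\le2^d$, so the elements of $\mathcal P$ and their differences have norm at most $4^d$.

Put $J=\lceil d^{1+1/(2n)}\rceil$ and $N=\beta(d+\beta J)$. For $P\in\mathcal P$ and $0\le j<J$, induction with \eqref{delta} gives
\[
\deg\delta^jP\le d+\beta j\le N,\qquad\|\delta^jP\|\le4^dN^j\le N^N.
\]
Hence $P\mapsto\big((\delta^jP)(y(z))\big)_{0\le j<J}$ maps $\mathcal P$ to $(S_N)^J$, where $S_N$ is the set of Lemma \ref{count} for $\xi=y(z)$. Since $t+1\le n-1$ and $N=O(J)$, that lemma gives
\[
\log\#(S_N)^J=O(J^n\log J)=O(d^{n+1/2}\log d).
\]

For large $d$, two distinct elements of $\mathcal P$ thus have the same image. Let $P$ be their difference, and put $F=P(y_1,\dots,y_n)$. By \eqref{delta}, the function $(q\,d/dq)^jF$ vanishes at $z$ for all $j<J$. If $F$ had order $j<J$ at $z$, the value of this function at $z$ would be $z^jF^{(j)}(z)\ne0$. So $\ord_zF\ge J$.
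\end{proof}

\section{A multiplicity estimate away from the origin}\label{secfew}

In this section $\mathcal X$ and $\hat\varphi$ are as in Theorem \ref{main}, but only hypotheses (i) and (ii) are used. We fix $\overline X$, $L$ and $C$ for which $\psi=\hat\varphi_K$ satisfies \eqref{zl}.

\subsection{Rational functions along the curve}\label{pullback}

By \eqref{zl}, no non-zero section of a positive power of $L$ vanishes along $\hat\varphi_K$. Hence $\hat\varphi_K$ has Zariski-dense image, and it defines an embedding of fields
\[
K(X)\hookrightarrow K(\!(q)\!),\qquad f\mapsto\hat f=f\circ\hat\varphi_K.
\]

Let $\tau:K\hookrightarrow\CC$. The variety $X_\tau$ is irreducible, because $X$ is smooth, connected, and has a $K$-point. The image of $\varphi_\tau$ is Zariski-dense in $X_\tau$. (This is part of (i). It also follows from (ii), since series in $K[\![q]\!]$ that are linearly independent over $K$ remain so over $\CC$.) So each $f\in K(X)$ gives a meromorphic function $f_\tau=f\circ\varphi_\tau$ on $D_{R_\tau}$, whose Laurent expansion at $0$ is $\tau(\hat f)$.

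Integrality, ZL-density and moderate growth will each be applied through a suitable common denominator.

\begin{lemma}\label{denominators}
Let $f_1,\dots,f_n\in K(X)$.
\begin{enumerate}[\upshape(a)]
\item There are $u_0,\dots,u_n\in\OK[\![q]\!]$, with $u_0\ne0$, such that $\hat f_i=u_i/u_0$.
\item There are $\nu\ge1$ and $s_0,\dots,s_n\in\Gamma(\overline X,L^{\otimes\nu})$, with $s_0\ne0$, such that $f_i=s_i/s_0$.
\item For each $\tau$, there are holomorphic functions $g_0,\dots,g_n$ on $D_{R_\tau}$, with $g_0\ne0$, and constants $a,b>0$, such that $f_{i,\tau}=g_i/g_0$ and
\[
\Mean_r\Big(\log\max_{0\le i\le n}|g_i|\Big)\le a+b\log\frac1{1-r/R_\tau}\qquad(0<r<R_\tau).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On an irreducible subvariety of a projective space, any $n$ rational functions can be written as $A_1/A_0,\dots,A_n/A_0$. Here the $A_i$ are forms of one degree $e\ge1$, and $A_0$ does not vanish identically on the variety. We use this for three embeddings.

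(a) Choose an immersion of $\mathcal X$ in some $\PP^l_{\OK}$. The morphism $\hat\varphi$ is then given by an invertible $\OK[\![q]\!]$-module with $l+1$ generators. An invertible module over a domain is isomorphic to an ideal, so the generators may be viewed as series $x_0,\dots,x_l\in\OK[\![q]\!]$. They are homogeneous coordinates for the $K(\!(q)\!)$-point defined by $\hat\varphi_K$. Scale the $A_i$ by a common factor so that their coefficients lie in $\OK$, and put $u_i=A_i(x_0,\dots,x_l)$. Zariski-density gives $u_0\ne0$.

(b) Embed $\overline X$ by a power of $L$, and let $s_i$ be the restriction of $A_i$.

(c) Let $Z\subset\PP^l_\CC$ be a smooth compactification of $X_\tau$ in which $\varphi_\tau$ has moderate growth. Holomorphic line bundles on a disk are trivial, so $\varphi_\tau$ lifts to a holomorphic map $\Phi:D_{R_\tau}\to\CC^{l+1}\setminus\{0\}$. The Fubini--Study form pulls back to $\frac i\pi\partial\overline\partial\log|\Phi|$, where $|\cdot|$ is the Euclidean norm. For this metric, \eqref{green} gives
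\[
\Mean_r(\log|\Phi|)=T_{\varphi_\tau}(r)+\log|\Phi(0)|.
\]
Put $g_i=A_i(\Phi)$. Then $g_0\ne0$ by Zariski-density, and $\max_i|g_i|$ is at most a constant times $|\Phi|^e$. The required bound follows from that on $T_{\varphi_\tau}$.
\end{proof}

\subsection{The estimate}

\begin{prop}\label{few}
Let $f_1,\dots,f_n\in K(X)$ be algebraically independent over $\QQ$. Let $\sigma:K\hookrightarrow\CC$ and $z\in D_{R_\sigma}\setminus\{0\}$. There is a constant $c_0$ such that, for every large integer $d$ and every non-zero $P\in\ZZ[Y_1,\dots,Y_n]$ with $\deg P\le d$ and $\|P\|\le4^d$,
\[
\ord_zP(f_{1,\sigma},\dots,f_{n,\sigma})\le c_0\,d\log d.
\]
\end{prop}

\begin{proof}
The rational function $F=P(f_1,\dots,f_n)$ is non-zero. Put $m=\ord_0\hat F\in\ZZ$ and $\alpha=\ell(\hat F)\in K^\times$, and let
\[
P^h=Y_0^d\,P(Y_1/Y_0,\dots,Y_n/Y_0).
\]
We substitute in $P^h$ each of the three families of Lemma \ref{denominators}, which are chosen independently of $d$ and $P$.

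First, $u_0^d\hat F=P^h(u_0,\dots,u_n)$ lies in $\OK[\![q]\!]$. So $\ell(u_0)^d\alpha$ is a non-zero algebraic integer, and its norm has absolute value at least $1$. Therefore
\begin{equation}\label{liouville}
\sum_\tau\log|\tau(\alpha)|\ge-c_1d,\qquad\text{where }c_1=\sum_\tau\log|\tau(\ell(u_0))|.
\end{equation}

Second, $s_0^{\otimes d}F=P^h(s_0,\dots,s_n)$ is a non-zero section of $L^{\otimes\nu d}$. Since $\ord_0\hat\varphi_K^*s_0\ge0$, the estimate \eqref{zl} gives
\begin{equation}\label{order}
m\le C\nu^nd^n.
\end{equation}

Third, fix $\tau$ and put $r=R_\tau(1-d^{-n})$. The function $G=g_0^dF_\tau=P^h(g_0,\dots,g_n)$ is holomorphic and non-zero on $D_{R_\tau}$, and $|G|\le4^d\max_i|g_i|^d$. So the right-hand side of Jensen's formula \eqref{jensen} satisfies
\[
\Mean_r(\log|G|)\le d\,(\log4+a+bn\log d).
\]
On the left-hand side,
\[
\log|\ell(G)|+(\ord_0G)\log r=\log|\tau(\alpha)|+m\log r+d\,\big(\log|\ell(g_0)|+(\ord_0g_0)\log r\big).
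\]
The last term is $O(d)$, because $R_\tau/2\le r<R_\tau$. Moreover, \eqref{order} and $-2d^{-n}\le\log(1-d^{-n})\le0$ give $m\log r\ge m\log R_\tau-2C\nu^n$, whatever the sign of $m$. Hence there is a constant $c_2$, which we take to be the same for all $\tau$, such that
\begin{equation}\label{local}
\log|\tau(\alpha)|+m\log R_\tau+\sum_{0<|w|<r}(\ord_wG)\log\frac r{|w|}\le c_2\,d\log d.
\end{equation}

The sum over $w$ has non-negative terms. For $\tau\ne\sigma$ we discard it. For $\tau=\sigma$ and large $d$ we have $r\ge(R_\sigma+|z|)/2$, and we keep only the term $w=z$. Since $\ord_zG\ge\max(0,\ord_zF_\sigma)$, this term is at least $\kappa\ord_zF_\sigma$, where
\[
\kappa=\log\frac{R_\sigma+|z|}{2|z|}>0.
\]
Now add the inequalities \eqref{local} over all $\tau$. The terms $m\log R_\tau$ sum to zero because $\prod_\tau R_\tau=1$. With \eqref{liouville} we obtain
\[
\kappa\ord_zF_\sigma\le[K:\QQ]\,c_2\,d\log d+c_1d.\qedhere
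\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Fix $\sigma$ and $z\in D_{R_\sigma}\setminus\{0\}$. Let $U$ be an affine open subset of $X$ with $\varphi_\sigma(z)\in U_\sigma(\CC)$, and let $f_1,\dots,f_k$ generate $\Gamma(U,\mathcal O_X)$ as a $\QQ$-algebra. The field $K(X)$ has transcendence degree $n$ over $\QQ$, so we may order the generators so that $f_1,\dots,f_n$ are algebraically independent. The functions $y_i=f_{i,\sigma}$ are holomorphic near $z$, and
\[
K(\varphi_\sigma(z))=\QQ(y_1(z),\dots,y_k(z)).
\]

The vector field $v$ is a derivation of $\Gamma(U,\mathcal O_X)$. So there are an integer $c\ge1$ and polynomials $V_i\in\ZZ[Y_1,\dots,Y_k]$ such that $c\,v(f_i)=V_i(f_1,\dots,f_k)$. Hypothesis (iii) says that $q\,d\hat f/dq=\widehat{v(f)}$ for all $f$ regular at $\hat\varphi_K(0)$, and the quotient rule extends this to all $f\in K(X)$. By Paragraph \ref{pullback} and analytic continuation, $q\,df_\sigma/dq=v(f)_\sigma$ on $D_{R_\sigma}$. Hence the $y_i$ satisfy \eqref{ode}.

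Suppose that $\trdeg_\QQ K(\varphi_\sigma(z))\le n-2$. For every large $d$, the polynomial $P$ given by Proposition \ref{many} satisfies the hypotheses of Proposition \ref{few}. Therefore
\[
d^{1+1/(2n)}\le\ord_zP(y_1,\dots,y_n)\le c_0\,d\log d,
\]
which is false for large $d$. This proves Theorem \ref{main}.\qed

\begin{obs}
The exponent $n$ in the Zero Lemma plays no role. If \eqref{zl} holds only with a bound $Cd^\lambda$, for some fixed $\lambda\ge n$, take $r=R_\tau(1-d^{-\lambda})$ in the proof of Proposition \ref{few}. Only the constants change. Thus Theorem \ref{main} remains true with any polynomial zero estimate in place of ZL-density.
\end{obs}

\end{document}
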